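\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbf R}}
\newcommand\Z{{\mathbf Z}}
\newcommand\E{{\mathbf E}}
\renewcommand\P{{\mathbf P}}
\newcommand\Ba{{\mathbf a}}
\newcommand\Bb{{\mathbf b}}
\newcommand\Be{{\mathbf e}}
\newcommand\Br{{\mathbf r}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\one{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Singularity of random combinatorial matrices]{On the singularity of random combinatorial matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that an $n$ by $n$ matrix with independent rows, each uniform among the $(0,1)$ vectors with $n/2$ ones, is singular with probability $O(n^{-C})$ for every $C>0$. We give a short, self-contained proof. It replaces the rows one at a time by sparse vectors, and it needs neither an inverse Littlewood--Offord theorem nor a count of vectors with additive structure.
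\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Let $A_n$ be an $n$ by $n$ matrix of independent uniform signs. Koml\'os \cite{K} proved that $A_n$ is invertible with probability tending to one. Kahn, Koml\'os and Szemer\'edi \cite{KKSz} showed that the singularity probability is exponentially small, and Tikhomirov \cite{Tik} found the exact rate,
$$\P(A_n \mbox{ is singular})=(1/2+o(1))^n.$$

This note concerns a model with dependent entries. For even $n$, let $Q_n$ be the $n$ by $n$ matrix whose rows are chosen independently and uniformly from the $(0,1)$ vectors with exactly $n/2$ ones. Nguyen \cite{Ng} proved that for every $C>0$,
$$\P(Q_n \mbox{ is singular})=O_C(n^{-C}).$$
He uses the optimal inverse Littlewood--Offord theorem of \cite{NgV} to place most coordinates of a problematic normal vector in a generalized arithmetic progression, and then counts such vectors.

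Stronger bounds followed. Ferber, Jain, Luh and Samotij \cite{FJLS} obtained $\exp(-n^c)$ by combining Hal\'asz's inequality over a finite field with a counting theorem for vectors satisfying many additive relations. Tran \cite{Tr} obtained $2\exp(-cn)$ using nets and a combinatorial least common denominator. Jain, Sah and Sawhney \cite{JSS} reached the sharp rate $(1/2+o(1))^n$ by developing Tikhomirov's method. Each of these proofs has to show that vectors with large concentration probability are rare. The simple argument of Ferber, Kwan and Sauermann \cite{FKS} avoids this, but it gains only one Littlewood--Offord factor and so does not go below $n^{-1/2}$.

We prove Nguyen's theorem in full by a direct recursion.

\begin{theorem}[Main result]\label{theorem:main}
For all sufficiently large even $n$,
$$\P(Q_n \mbox{ is singular})\le 10n\,2^{-n^{1/6}}.$$
In particular, $\P(Q_n \mbox{ is singular})=O_C(n^{-C})$ for every $C>0$.
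\end{theorem}

The bound is weaker than those of \cite{Tr,JSS}; the contribution is the proof. It quotes nothing beyond undergraduate facts, chiefly Fourier inversion on the circle, the AM--GM inequality and the intermediate value theorem. All we need to know about a normal vector is that its coordinates are not nearly all equal.

The idea of trading rows for sparser random vectors is due to Kahn, Koml\'os and Szemer\'edi \cite{KKSz}. It was streamlined by Tao and Vu \cite{TV}, extended to matrices with some fixed rows by Bourgain, Vu and Wood \cite{BVW}, and recently applied to large corank in \cite{HKSS,Pol,LYY}. In its usual form, the method sorts subspaces by their probability of containing a row and exchanges many rows at once. We instead exchange one row, freeze it, and repeat, so that no sorting is needed.

Section \ref{section:tool} outlines the argument and proves the inequality behind the exchange. Section \ref{section:lemmas} contains two standard estimates, and Section \ref{section:proof} runs the recursion.

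\medskip

{\bf Notation.} Throughout, $n$ is even and sufficiently large, and
$$m:=\lfloor n^{1/6}\rfloor.$$
We write $\Be_1,\dots,\Be_n$ for the standard basis, $\one$ for the all-ones vector, and $\Bx=(x_1,\dots,x_n)$ for a random vector distributed as a row of $Q_n$. The Lebesgue measure of $B\subset\R/\Z$ is $|B|$. We use the crude bound $\binom{n}{n/2}\ge 2^n/n$ without comment.

\section{The main tool}\label{section:tool}

Choose indices $I_1,J_1,\dots,I_m,J_m$ independently and uniformly from $\{1,\dots,n\}$, and define the sparse random vector
$$\By:=(\Be_{I_1}-\Be_{J_1})+\dots+(\Be_{I_m}-\Be_{J_m}).$$
Call $\Ba\in\Z^n$ \emph{almost constant} if all but at most $n/m$ of its coordinates have a common value. The proof has two steps.

\begin{itemize}
\item (Comparison Step) A hyperplane whose normal vector is not almost constant is much more likely to contain $\By$ than $\Bx$, up to a negligible error.

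\smallskip

\item (Replacement Step) Consequently, replacing a random row by $\By$ at least doubles the singularity probability, again up to a negligible error. This can be done $m$ times, so the original probability cannot be much larger than $2^{-m}$.
\end{itemize}

The first step is an analogue for $\Bx$ of inequalities of Hal\'asz \cite{H} and of \cite[Theorem 2]{KKSz}, and we follow their Fourier approach. A single level set is enough here, and a standard packing of translates takes the place of a sumset inequality. The estimate \eqref{eqn:char} is a crude substitute for the bound of Roos \cite{Roos} used in \cite{Tr}.

\begin{lemma}[Comparison Step]\label{lemma:comparison}
If $\Ba\in\Z^n$ is not almost constant, then
$$\P(\Ba\cdot\Bx=0)\le \frac{1}{2m}\,\P(\Ba\cdot\By=0)+2^{-m}.$$
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:comparison})
For $t\in\R/\Z$ put $z_j(t):=e^{2\pi i a_jt}$ and $\psi(t):=\frac1n\sum_j z_j(t)$. Define $g(t)\ge0$ by
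$$g(t)^2:=1-|\psi(t)|^2=\frac{1}{2n^2}\sum_{j,k}|z_j(t)-z_k(t)|^2.$$
We compare both probabilities with the measure of
$$B:=\{t\in\R/\Z: g(t)<m^{-2}\}.$$

{\bf Upper bound for $\Bx$.} The number $\binom{n}{n/2}\E e^{2\pi i t\,\Ba\cdot\Bx}$ is the coefficient of $w^{n/2}$ in the polynomial $\prod_j(1+wz_j(t))$. Its modulus is therefore at most the maximum modulus of this polynomial on the circle $|w|=1$. On that circle, AM--GM gives
$$\prod_{j=1}^n|1+wz_j|^2\le\big(2+2\operatorname{Re}(w\psi)\big)^n\le(3+|\psi|^2)^n=(4-g^2)^n.$$
Hence
\begin{equation}\label{eqn:char}
|\E e^{2\pi i t\,\Ba\cdot\Bx}|\le n\big(1-g(t)^2/4\big)^{n/2}\le ne^{-ng(t)^2/8}.
\end{equation}
For $t\notin B$ this is at most $ne^{-m^2/8}\le2^{-m}$, because $n\ge m^6$. Thus
\begin{equation}\label{eqn:upper}
\P(\Ba\cdot\Bx=0)=\int_0^1\E e^{2\pi i t\,\Ba\cdot\Bx}\,dt\le |B|+2^{-m}.
\end{equation}

{\bf Lower bound for $\By$.} The function $g$ is continuous and even, and $g(0)=0$. Since $z_j(s+t)=z_j(s)z_j(t)$, we have
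$$|z_j(s+t)-z_k(s+t)|\le|z_j(s)-z_k(s)|+|z_j(t)-z_k(t)|.$$
The triangle inequality in $\ell^2$ then gives $g(s+t)\le g(s)+g(t)$, and so by evenness
\begin{equation}\label{eqn:triangle}
|g(s+t)-g(s)|\le g(t).
\end{equation}

As $\Ba$ is not almost constant,
$$\int_0^1g(t)^2\,dt=\P(a_{I_1}\ne a_{J_1})\ge 1/m.$$
In particular $\max g\ge m^{-1/2}\ge 8/m$. By the intermediate value theorem, for each $l=0,1,\dots,4m-1$ there is a point $s_l$ with $g(s_l)=2l/m^2$. By \eqref{eqn:triangle},
$$\frac{2l-1}{m^2}<g<\frac{2l+1}{m^2}\quad\mbox{ on } s_l+B.$$
So these $4m$ translates of $B$ are disjoint. On each of them $g<8/m$, and hence $(1-g^2)^m\ge1-64/m\ge1/2$. The characteristic function of $\Ba\cdot\By$ is $|\psi|^{2m}=(1-g^2)^m$, which is nonnegative everywhere. Therefore
$$\P(\Ba\cdot\By=0)=\int_0^1\big(1-g(t)^2\big)^m\,dt\ge 2m|B|.$$
Together with \eqref{eqn:upper}, this proves the lemma.
\end{proof}

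\section{Two supporting lemmas}\label{section:lemmas}

The first lemma is Odlyzko's observation \cite{O}, applied to $\Bx$ (as in \cite{Ng}) and to $\By$.

\begin{lemma}[Small subspaces]\label{lemma:subspace}
Let $V\subset\R^n$ be a subspace of dimension at most $d$. Then $\P(\Bx\in V)\le n2^{d-n}$. If $d\le m$, then also $\P(\By\in V)\le2^{-m}$.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:subspace})
There is a set of at most $d$ coordinates whose values determine a vector of $V$. So $V$ contains at most $2^d$ vectors of $\{0,1\}^n$, which gives the first bound. Likewise, $V$ contains at most $(2m+1)^d$ vectors of $\{-m,\dots,m\}^n$. Given $J_1,\dots,J_m$, the value of $\By$ determines $I_1,\dots,I_m$ up to order, so each value has probability at most $m!/n^m$. For $d\le m$ we get
\[\P(\By\in V)\le(2m+1)^m(m/n)^m\le2^{-m}.\qedhere\]
\end{proof}

The second lemma rules out almost constant normal vectors. It combines reduction modulo $2$, as in \cite{FKS}, with the exchange of two coordinates used in \cite[Section 4]{Ng}.

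\begin{lemma}[Almost constant vectors]\label{lemma:constant}
With probability at least $1-2^{-m}$, no nonzero almost constant vector is orthogonal to all of $n/2$ independent copies of $\Bx$.
\end{lemma}

\begin{proof}(of Lemma \ref{lemma:constant})
Suppose that $\Ba$ is such a vector, and let $c$ be its most frequent coordinate. Since $\one\cdot\Bx=n/2\neq0$, we have $\Ba\ne c\one$. Write $\Ba=c\one+q\Bb$, where $q\ge1$ is the greatest common divisor of the numbers $a_j-c$. The set $S:=\{j: b_j\mbox{ is odd}\}$ has between $1$ and $n/m$ elements. Every copy of $\Bx$ satisfies $\Bb\cdot\Bx=-cn/(2q)$, so $\sum_{j\in S}x_j$ has the same parity for all the copies.

Now fix a set $S$ of such a size, and pick $j\in S$ and $k\notin S$. The event $x_j\ne x_k$ has probability greater than $1/2$, and on this event exchanging $x_j$ and $x_k$ reverses the parity. So each parity has probability between $1/4$ and $3/4$. There are at most $n^{n/m}$ choices of $S$, and thus the probability that $\Ba$ exists is at most
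\[2n^{n/m}(3/4)^{n/2}=e^{-\Omega(n)}\le2^{-m}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

For $0\le k\le m$, consider an $n$ by $n$ matrix whose first $k$ rows are fixed, linearly independent integer vectors, and whose other rows are independent copies of $\Bx$. Let $p_k$ be the supremum of its singularity probability over all choices of the fixed rows. Then $p_0=\P(Q_n\mbox{ is singular})$.

\begin{lemma}[Replacement Step]\label{lemma:replacement}
For $0\le k<m$,
$$p_k\le\tfrac12\,p_{k+1}+2n2^{-m}.$$
\end{lemma}

Applying this $m$ times and using $p_m\le1$, we obtain
$$p_0\le2^{-m}+4n2^{-m}\le10n\,2^{-n^{1/6}},$$
which is Theorem \ref{theorem:main}. So only the lemma is left to prove.

\begin{proof}(of Lemma \ref{lemma:replacement})
Let $M$ be a matrix as in the definition of $p_k$, with rows $\Br_1,\dots,\Br_n$, and take $\By$ independent of $M$. Let $V_j$ be the span of $\Br_1,\dots,\Br_j$. Choose a nonzero vector $\Ba\in\Z^n$ orthogonal to $V_{n-1}$, as a function of $\Br_1,\dots,\Br_{n-1}$ only. (These rows need not be linearly independent.)

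If $M$ is singular, then $\Br_{j+1}\in V_j$ for some $k\le j\le n-1$. By Lemma \ref{lemma:subspace}, the indices $j<n-m$ contribute probability at most $\sum_{j<n-m}n2^{j-n}\le n2^{-m}$. For each of the other $m$ indices, $\Br_{j+1}$ and $\Br_n$ are both copies of $\Bx$ independent of $V_j$, so
$$\P(\Br_{j+1}\in V_j)=\P(\Br_n\in V_j)\le\P(\Ba\cdot\Br_n=0).$$
Therefore
\begin{equation}\label{eqn:1}
\P(M\mbox{ is singular})\le m\,\P(\Ba\cdot\Br_n=0)+n2^{-m}.
\end{equation}

The vector $\Ba$ is orthogonal to the random rows $\Br_{k+1},\dots,\Br_{k+n/2}$. By Lemma \ref{lemma:constant}, it is almost constant with probability at most $2^{-m}$. Conditioning on $\Ba$ and applying Lemma \ref{lemma:comparison} when it is not, we get
\begin{equation}\label{eqn:2}
\P(\Ba\cdot\Br_n=0)\le\frac1{2m}\,\P(\Ba\cdot\By=0)+2\cdot2^{-m}.
\end{equation}

Finally, if $\Ba\cdot\By=0$, then the $n$ by $n$ matrix with rows
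$$\Br_1,\dots,\Br_k,\ \By,\ \Br_{k+1},\dots,\Br_{n-1}$$
has $\Ba$ in its kernel and so is singular. Conditioned on any value of $\By$ outside $V_k$, this matrix has $k+1$ fixed, linearly independent integer rows, followed by independent copies of $\Bx$. It is then singular with probability at most $p_{k+1}$. Since $\P(\By\in V_k)\le2^{-m}$ by Lemma \ref{lemma:subspace},
\begin{equation}\label{eqn:3}
\P(\Ba\cdot\By=0)\le p_{k+1}+2^{-m}.
\end{equation}

Combining \eqref{eqn:1}, \eqref{eqn:2} and \eqref{eqn:3} gives
$$\P(M\mbox{ is singular})\le\tfrac12\,p_{k+1}+\big(n+2m+\tfrac12\big)2^{-m}\le\tfrac12\,p_{k+1}+2n2^{-m}.$$
Taking the supremum over the fixed rows completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVW} J. Bourgain, V. Vu and P. M. Wood, \emph{On the singularity probability of discrete random matrices}, J. Funct. Anal. 258 (2010), 559--603.

\bibitem{FJLS} A. Ferber, V. Jain, K. Luh and W. Samotij, \emph{On the counting problem in inverse Littlewood--Offord theory}, J. London Math. Soc. 103 (2021), 1333--1362.

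\bibitem{FKS} A. Ferber, M. Kwan and L. Sauermann, \emph{Singularity of sparse random matrices: simple proofs}, Combin. Probab. Comput. 31 (2022), 21--28.

\bibitem{H} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{HKSS} Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney, \emph{On random matrices with large corank}, arXiv:2510.12933.

\bibitem{JSS} V. Jain, A. Sah and M. Sawhney, \emph{Singularity of discrete random matrices}, Geom. Funct. Anal. 31 (2021), 1160--1218.

\bibitem{KKSz} J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. 8 (1995), 223--240.

\bibitem{K} J. Koml\'os, \emph{On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar. 2 (1967), 7--21.

\bibitem{LYY} H. Liang, K. Yu and T. Yu, \emph{Large corank of dense random regular digraphs}, arXiv:2610.06788.

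\bibitem{Ng} H. H. Nguyen, \emph{On the singularity of random combinatorial matrices}, SIAM J. Discrete Math. 27 (2013), 447--458; arXiv:1112.0753.

\bibitem{NgV} H. H. Nguyen and V. Vu, \emph{Optimal inverse Littlewood--Offord theorems}, Adv. Math. 226 (2011), 5298--5319.

\bibitem{O} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{Pol} A. R. Polavarapu, \emph{Exponential rank bounds for random matrices}, arXiv:2606.25204.

\bibitem{Roos} B. Roos, \emph{New inequalities for permanents and hafnians and some generalizations}, arXiv:1906.06176.

\bibitem{TV} T. Tao and V. Vu, \emph{On random $\pm1$ matrices: singularity and determinant}, Random Structures Algorithms 28 (2006), 1--23.

\bibitem{Tik} K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. 191 (2020), 593--634.

\bibitem{Tr} T. Tran, \emph{The smallest singular value of random combinatorial matrices}, arXiv:2007.06318.

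\end{thebibliography}

\end{document}
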